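\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Smile Asymptotics without Regular Variation:\\ Sharp Criteria for a Limiting Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benaim and Friz showed that the upper limit in Lee's moment formula is a true limit when the moment generating function blows up at the critical exponent in a regularly varying way. We give a criterion which needs neither blow-up nor regular variation. It suffices that the function continues to a half-disc at the critical exponent and satisfies Levinson's $\log\log$ bound near a sequence of real points tending to it. This covers all isolated singularities and branch points. Both the domain and the bound are best possible. For L\'evy models, and for time-changed L\'evy models whose clock has an exponential moment, we give a necessary and sufficient condition for a limiting slope.
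\end{abstract}

\section{Introduction}

Let $X$ be a real random variable with distribution function $F$, tail $\bar F=1-F$ and moment generating function (mgf) $M(s)=Ee^{sX}$. If the critical exponent $r^*=\sup\{s:M(s)<\infty\}$ is positive and finite, then
\begin{equation}\label{liminf}
\liminf_{x\to\infty}\frac{-\log\bar F(x)}{x}=r^*.
\end{equation}
We call $X$ \emph{regular} if this lower limit is a limit. Suppose that $X$ is a risk-neutral log-return, with implied variance $V(k)^2$ at log-strike $k$, and put $p^*=r^*-1$. Lee's moment formula \cite{Lee} identifies the upper limit of $V(k)^2/k$. For $p^*>0$, regularity is exactly what is needed to strengthen it to
\begin{equation}\label{slope}
\lim_{k\to\infty}V(k)^2/k=\psi(p^*),\qquad \psi(p)=2-4\big(\sqrt{p^2+p}-p\big).
\end{equation}
The problem is to recognise this property from $M$, or from the data of a model.

Benaim and Friz \cite{BF2} proved regularity when, as $s\downarrow0$, either some derivative $M^{(n)}(r^*-s)$, $n\ge0$, (Criterion I) or $\log M(r^*-s)$ (Criterion II) varies regularly with negative index. With their tail-wing formula \cite{BF1} this gives (\ref{slope}) for $p^*>0$, which is their main result \cite[Theorem 10]{BF2}. Nakagawa \cite{Na} proved regularity when $r^*$ is a pole. His irregular example is singular on the whole line $\Re s=r^*$, and he suggested that some weak condition should be enough. A one-sided scaling criterion is stated by Mimica \cite[Theorem 1.2]{Mi}, but its proof takes the existence of the limit for granted.\footnote{Masses proportional to $2^ne^{-r2^n}$ at the points $2^n$ give $M(r-2s)/M(r-s)\to1/2$ and $s\log M(r-s)\to0$, as required there, while $-2^{-n}\log\bar F(2^n)\to2r$.} Gulisashvili \cite{Gu2} characterised (\ref{slope}) by the decay of call prices, and regularity can also be read from the growth of the moments of $X^+$, see \cite{KM}. These two reformulations need asymptotic information which a formula for $M$ does not display.

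We show that an irregular tail forces very bad behaviour of $M$. If $X$ is irregular and $M$ continues to an upper half-disc centred at $r^*$, then a whole interval to the right of $r^*$ is a natural boundary. Moreover, near no point of this interval is there a bound
\begin{equation}\label{loglog}
|M(x+iy)|\le m(y),\qquad m\ge1\text{ non-increasing},\qquad\int_0\log^+\log m(y)\,dy<\infty .
\end{equation}
This gives Criterion III (Theorem \ref{III}) and our main result, Theorem \ref{main}, which includes $p^*=0$. Nothing is assumed about the size of $M$ at $r^*$. Theorem \ref{sharp} shows that the criterion is optimal in two ways: it fails for every $m$ with divergent integral, and it fails for bounded $M$ once an arbitrarily thin cusp along the real axis is removed from the half-disc.

Criterion III is a sufficient condition. It does not formally contain Criteria I and II, which involve no continuation. For time-changed L\'evy models, the main application in \cite{BF2}, Theorem \ref{TC} gives a condition which is necessary as well as sufficient. It implies that a regular clock produces a limiting slope for every L\'evy process, while some plain L\'evy models have none.

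Several ideas are borrowed. An irregular tail is a continuous analogue of a power series with Hadamard--Ostrowski gaps, and the study of such series through the logarithms of their remainders belongs to the overconvergence theory of Ostrowski and Bourion \cite{Bo}. The special case of an isolated singularity is within reach of that theory. Condition (\ref{loglog}) comes from Levinson's theorem \cite{Le}, and Gardiner and Khavinson \cite{GK} used such a condition for universal Taylor series. Lemma \ref{key} is an iteration in the spirit of Domar \cite{Do}. Outer functions and Legendre transforms, used in Theorem \ref{sharp}, are the classical means of showing that $\log\log$ conditions are sharp \cite[VII.D]{Ko}.

\section{Background in Potential Theory}

\subsection{Upper limits and a barrier}

Subharmonic functions may be identically $-\infty$. A star denotes upper semicontinuous regularisation.

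\begin{theorem}[Brelot--Cartan and Hartogs, see Thm 3.4.3 in \cite{Ra}]\label{BC}
Let $u_n$ be subharmonic and locally uniformly bounded above on an open set $U$. Then $u=(\limsup u_n)^*$ is subharmonic, and $\limsup_n\sup_Ku_n\le\sup_Ku$ for every compact $K\subset U$.
\end{theorem}

Let $A,B\ge0$. Suppose that $u$ is subharmonic near the rectangle $[-t,t]\times(0,h]$, that $u\le B$ on it, and that $u\le-A$ on its top side. The maximum principle then gives, on the rectangle,
\begin{equation}\label{barrier}
u(x+iy)\le B-A\cos\Big(\frac{\pi x}{2t}\Big)\frac{\sinh(\pi y/2t)}{\sinh(\pi h/2t)}.
\end{equation}

\subsection{A self-improving bound}

The bound $B_*$ in the next lemma does not depend on $A$.

\begin{lemma}\label{key}
Let $Q=\{x+iy:|x|,|y|\le1\}$, let $A>0$, and let $H:(0,1]\to[0,\infty)$ be non-increasing. Let $v\ge0$ be subharmonic near $Q$ and let $u$ be subharmonic near $Q\setminus\mathbb R$. Assume that
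\[
|v-u^+|\le H(|y|)\text{ on }Q\setminus\mathbb R,\qquad v\le10^{-6}A\text{ on }Q,
\]
and that $u\le-A$ on the horizontal sides of $Q$. If $B_*>0$ satisfies
\begin{equation}\label{Bstar}
\int_0^1\log_2^+\big(8H(y)/B_*\big)\,dy\le1/128,
\end{equation}
then $v\le B_*$ on $Q\cap\{|x|\le1/2\}$.
\end{lemma}

By dominated convergence, such a $B_*$ exists whenever $\log^+H$ is integrable. If $H=0$, every $B_*>0$ will do.\medskip

\begin{proof}
Put $B_k=2^{-k}10^{-6}A$. Let $b_k$ be the length of the interval $\{H>B_k/4\}$, and let $d_k=16b_k+12\sqrt{B_k/A}$. For each $y$, at most $\log_2^+(8H(y)/B_*)$ indices satisfy $B_*<B_k<4H(y)$. Summing over the $k\ge0$ with $B_k>B_*$, we get $\sum b_k\le1/128$ and so $\sum d_k\le1/8+0.041<1/4$. For these $k$ put $t_{k+1}=t_k-2d_k$, starting from $t_0=1$. All these numbers exceed $1/2$.

We prove by induction that $v\le B_k$ on $Q\cap\{|x|\le t_k\}$, up to the first $k$ with $B_k\le B_*$. The case $k=0$ is given. Assume the bound for some $k$ with $B_k>B_*$, and drop the index.

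Since $d/16>b$, we have $H(y)\le B/4$ for $y\ge d/16$. Hence $u\le2B$ on $[-t,t]\times[d/16,1]$, and we apply (\ref{barrier}) to this rectangle. For $|x|\le t-d$ the cosine is at least $d$. For $y\ge d/8$ the ratio of hyperbolic sines is at least $(d/16)\pi/\sinh\pi\ge d/64$, because $\pi/2t\le\pi$. At such points
\[
u\le2B-Ad^2/64\le2B-144B/64<0 .
\]
The same holds below the axis. Therefore $v\le H(|y|)\le B/4$ when $|x|\le t-d$ and $d/8\le|y|\le1$.

Now take a point with $|x|\le t-2d$ and $|y|<d/8$. The disc of radius $d$ about it lies in $Q\cap\{|x|\le t-d\}$, and the strip $|y|<d/8$ covers less than a quarter of its area. The sub-mean value inequality gives $v\le B/4+B/4$ at the centre. This completes the induction.
\end{proof}

\section{Analytic continuation and log-tails}

Throughout this section $r=r^*\in(0,\infty)$. Put
\[
G(x)=e^{rx}\bar F(x),\qquad\Delta=\limsup_{x\to\infty}\frac{-\log\bar F(x)}{x}-r\in[0,\infty].
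\]
Thus $X$ is regular if and only if $\Delta=0$. By (\ref{liminf}), $G(x)=O(e^{\eta x})$ for every $\eta>0$.

\begin{lemma}\label{gap}
If $0<\gamma<\Delta/(1+r)$, there are $x_n\to\infty$ such that for every $t>0$
\[
\limsup_{n\to\infty}\frac1{x_n}\log\int_{x_n}^\infty e^{-tx}G(x)\,dx\le-t-\gamma\min(t,1).
\]
\end{lemma}

\begin{proof}
Choose $x_n\to\infty$ with $G(x_n)\le e^{-(1+r)\gamma x_n}$. As $\bar F$ is non-increasing, $G\le e^{-\gamma x_n}$ on $[x_n,(1+\gamma)x_n]$. This interval contributes at most $e^{-(t+\gamma)x_n}/t$. The rest contributes $O(e^{-(t-\eta)(1+\gamma)x_n})$ for every $\eta\in(0,t)$.
\end{proof}

Let $D_\rho=\{z:|z-r|<\rho,\ \Im z>0\}$, where $0<\rho\le\min(1,r/2)$. We say that $M$ \emph{continues to} $D_\rho$ if a holomorphic function on $D_\rho$, again denoted by $M$, agrees with the mgf where $\Re z<r$. A point $b\in(r,r+\rho)$ is then called \emph{tame} if (\ref{loglog}) holds on some rectangle $|x-b|\le\ell$, $0<y\le\ell$. Both $\ell$ and $m$ may depend on $b$ in any way. For instance $m(y)=\exp\exp(y^{-1/2})$ is allowed.

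\begin{theorem}[Criterion III]\label{III}
If $M$ continues to some $D_\rho$ and has tame points arbitrarily close to $r^*$, then
\[
-\log\bar F(x)\sim r^*x .
\]
More precisely, whenever $M$ continues to $D_\rho$, no point $r+a$ with
\[
0<a<10^{-17}\rho\,\min\{1,\Delta/(1+r)\}^2
\]
is tame.
\end{theorem}

\begin{proof}
It is enough to prove the second statement. We show that if $r+a$ were tame, the truncations of the Laplace transform of $G$ would stay bounded at $a$. Choose $0<\gamma<\min\{1,\Delta/(1+r)\}$ with $a\le10^{-17}\gamma^2\rho$, and take $x_n$ from Lemma \ref{gap}.

\emph{Step 1: two limit functions.} Let $f(z)=\int_0^\infty e^{zx}G(x)\,dx$. For $-r<\Re z<0$, Fubini's theorem gives
\[
(r+z)f(z)=M(r+z)-\Big(\int_{(-\infty,0]}e^{(r+z)x}dF(x)+\bar F(0)\Big).
\]
The bracket is holomorphic and bounded by $1$ for $\Re z>-r$. Using $M(\bar z)=\overline{M(z)}$, we see that $f$ extends holomorphically to the slit disc $\Omega=\{|z|<\rho\}\setminus[0,\rho)$, with
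\begin{equation}\label{fM}
|f(z)|\le2(|M(r+z)|+1)/r .
\end{equation}
Define entire functions $S_n(z)=\int_0^{x_n}e^{zx}G(x)\,dx$, and put $R_n=f-S_n$. On $\Omega$,
\begin{equation}\label{SR}
\big|\log^+|S_n|-\log^+|R_n|\big|\le\log(1+|f|).
\end{equation}
Also $|S_n(z)|\le e^{x_n(\Re z)^+}S_n(0)$ and $\log^+S_n(0)=o(x_n)$. By Theorem \ref{BC}, the functions
\[
v=\Big(\limsup_n\frac{\log^+|S_n|}{x_n}\Big)^*,\qquad u=\Big(\limsup_n\frac{\log|R_n|}{x_n}\Big)^*
\]
are subharmonic on $\mathbb C$ and on $\Omega$ respectively. They satisfy
\[
0\le v\le(\Re z)^+\text{ on }\mathbb C,\qquad v=u^+\text{ on }\Omega .
\]
Since $\rho\le1$, Lemma \ref{gap} gives $u\le(1+\gamma)\Re z$ on $\Omega\cap\{\Re z<0\}$. In particular $u\le\Re z$ on all of $\Omega$.

\emph{Step 2: a gain of order $\sqrt{|z|}$.} The function $u(\zeta^2)-\Re\zeta^2$ is subharmonic and non-positive on the half-disc $|\zeta|<\sqrt\rho$, $\Im\zeta>0$. Consider the rectangle in (\ref{barrier}) with $t=\sqrt\rho/4$ and $h=\sqrt\rho/2$. On its top side $\Re\zeta^2\le-3\rho/16$, so we may take $B=0$ and $A=3\gamma\rho/16$. For $|\zeta|\le\sqrt\rho/8$ the cosine is at least $1/\sqrt2$, and the ratio of hyperbolic sines is at least $\Im\zeta/(2\sqrt\rho)$. Hence
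\begin{equation}\label{hopf}
u(z)\le\Re z-\tfrac1{16}\gamma\sqrt\rho\,\Im\sqrt z\qquad(z\in\Omega,\ |z|\le\rho/64),
\end{equation}
where $\sqrt z$ is taken in the upper half-plane.

\emph{Step 3: $v$ vanishes near $a$.} Consider the square with centre $a$ and half-side $a/2$. On its horizontal sides
\[
(\Im\sqrt z)^2=\frac{(\Im z)^2}{2(|z|+\Re z)}\ge\frac a{25}.
\]
Put $A=\gamma\sqrt{\rho a}/100$. The bound on $a$ gives $3a/2\le10^{-6}A$. So $v\le10^{-6}A$ on the square, and by (\ref{hopf}) we have $u\le3a/2-5A/4\le-A$ on its horizontal sides. After rescaling, Lemma \ref{key} with $H=0$ shows that
\[
v=0\quad\text{on }\{|x-a|\le a/4,\ |y|\le a/2\}.
\]
Thus $u\le0$ on the two rectangles $\{|x-a|<a/4,\ 0<\pm y<a/2\}$. By upper semicontinuity $u$ is negative near their sides $|y|=a/2$. By the maximum principle $u<0$ throughout both rectangles.

\emph{Step 4: $S_n(a)$ is bounded.} Suppose that $r+a$ is tame, with data $\ell$ and $m$. We may assume $\ell<a/4$. Let $Q'$ be the closed square with centre $a$ and half-side $\ell$. By Step 3 and compactness, there is $\kappa>0$ with $u\le-2\kappa$ on the horizontal sides of $Q'$. By Theorem \ref{BC}, for large $n$ we have $\log|R_n|\le-\kappa x_n$ on these sides, and $\log^+|S_n|\le10^{-6}\kappa x_n$ on $Q'$.

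By (\ref{fM}) and (\ref{SR}), Lemma \ref{key} applies on $Q'$ to the pair $\log^+|S_n|$, $\log|R_n|$, with
\[
A=\kappa x_n,\qquad H(y)=\log\big(1+2(m(\ell y)+1)/r\big).
\]
Here $\log^+H$ is integrable and does not depend on $n$. So $S_n(a)$ is bounded. As $G\ge0$, it follows that $\int_0^\infty e^{(r+a)x}\bar F(x)\,dx<\infty$. Then $M(r+a)<\infty$, contrary to the definition of $r$.
\end{proof}

One construction shows that neither the majorant nor the domain can be relaxed.

\begin{theorem}[Sharpness]\label{sharp}
Let $r>1$. Let $m:(0,1]\to[1,\infty)$ be non-increasing with $\int_0^1\log^+\log m=\infty$, and let $h:(0,\infty)\to(0,1]$ be non-decreasing. There is a random variable $X$ with $Ee^X=1$, $r^*=r$ and $\Delta=\infty$, whose mgf extends holomorphically to $\{\Re z>0\}\setminus[r,\infty)$ and satisfies there, for some constant $C$:\newline
(i) $|M(x+iy)|\le Cm(|y|)$ for $0<|y|\le1$;\newline
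(ii) $|M|\le C$ outside the cusp $\{x>r,\ |y|<h(x-r)\}$.
\end{theorem}

\begin{proof}
We add up rapidly decaying functions whose Laplace transforms share one bound. Set $m(y)=m(1)$ for $y>1$, and
\[
\omega(t)=\inf_{0<y\le1}\big(\log m(y)+ty\big),\qquad t>0.
\]
This function is non-negative, concave and $O(1+t)$, and $e^{\omega(t)-yt}\le m(y)$ for all $y>0$. Let $\eta_k>0$ be the length of $\{y\le1:\log m(y)\ge2^k\}$, so that $\sum_{k\ge0}\eta_k=\infty$. For $t\ge t_k:=2^k/\eta_k$ we have $\omega(t)\ge2^k$, as one sees by separating $y<\eta_k$ from $y\ge\eta_k$. Since $t_{k+1}\ge2t_k$,
\begin{equation}\label{div}
\int_1^\infty\frac{\omega(t)}{t^2}\,dt\ge\sum_k\int_{t_k}^{2t_k}\frac{2^k}{t^2}\,dt=\frac12\sum_k\eta_k=\infty .
\end{equation}

For $1\le\alpha<\beta\le\infty$ and $x\ge0$ put
\[
g_{\alpha,\beta}(x)=\frac1{(1+x)^2}\exp\Big(-\frac2\pi\int_\alpha^\beta\frac{x^3\,\omega(t)}{t^2(x^2+t^2)}\,dt\Big),\qquad g_\alpha=g_{\alpha,\infty}.
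\]
These functions are positive, and non-increasing in $x$ and in $\beta$. For fixed $x$, $g_\alpha(x)\to(1+x)^{-2}$ as $\alpha\to\infty$. Write $\hat g(z)=\int_0^\infty e^{zx}g(x)\,dx$. We claim that $g_\alpha$ decays faster than every exponential, and that the entire function $\hat g_\alpha$ satisfies
\begin{equation}\label{block}
|\hat g_\alpha(z)|\le1\quad(\Re z\le0),\qquad|\hat g_\alpha(z)|\le2m(|\Im z|)\quad(\Im z\ne0).
\end{equation}
The first bound is clear. For finite $\beta$ we have $g_{\alpha,\beta}(x)=(1+x)^{-2}e^{-\delta x}W(x)$, where
\[
\delta=\frac2\pi\int_\alpha^\beta\frac{\omega(t)}{t^2}\,dt,\qquad W(\zeta)=\exp\Big(\frac2\pi\int_\alpha^\beta\frac{\zeta\,\omega(t)}{\zeta^2+t^2}\,dt\Big).
\]
On $\Re\zeta>0$, $\log|W|$ is the Poisson integral of $\omega(|t|)1_{\{\alpha<|t|<\beta\}}$, so $W$ is bounded and holomorphic. Let $\Re z<\delta$ and $y=\Im z>0$. Then $|e^{(z-\delta)\zeta}|\le1$ in the first quadrant, and we may rotate the path of integration to $\arg\zeta=\theta<\pi/2$. Letting $\theta\uparrow\pi/2$ gives
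\[
|\hat g_{\alpha,\beta}(z)|\le\int_0^\infty\frac{e^{\omega(t)-yt}}{1+t^2}\,dt\le2m(y).
\]
By (\ref{div}), $\delta\to\infty$ as $\beta\to\infty$. The claim follows from $g_{\alpha,\beta}\downarrow g_\alpha$, dominated convergence and conjugation.

For $n=1,2,\dots$ choose, in this order:
\begin{itemize}
\item $a_n>0$ with $a_n\le2^{-n}/m(h(1/n))$ and $a_n\le2^{-n}e^{-jy_j}$ for all $j<n$;
\item $x_n\ge n$ with $a_n(1+x_n)^{-2}\ge2e^{-x_n/n}$;
\item $\alpha_n$ with $g_{\alpha_n}(x_n)\ge\frac12(1+x_n)^{-2}$;
\item $y_n\ge n$ with $\sum_{j\le n}g_{\alpha_j}(y_n)\le e^{-ny_n}$.
\end{itemize}
The function $g(x)=\sum_na_ne^{-x/n}g_{\alpha_n}(x)$ is decreasing, and
\[
0<g\le1,\qquad g(x_n)\ge e^{-2x_n/n},\qquad g(y_n)\le2e^{-ny_n}.
\]
So a variable $Y>0$ with density proportional to $e^{-rx}g(x)$ has critical exponent $r$ and $\Delta=\infty$.

By (\ref{block}), the series $\hat g(z)=\sum_na_n\hat g_{\alpha_n}(z-1/n)$ converges locally uniformly off $[0,\infty)$, and $|\hat g(z)|\le2m(|\Im z|)$. Let $z=x+iy$ lie outside $\{x>0,\ |y|<h(x)\}$. For each $n$, either $x\le1/n$ or $|y|\ge h(1/n)$. In both cases the $n$th term has modulus at most $2^{1-n}$, so $|\hat g(z)|\le2$.

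Finally let $X=Y-b$, where $b=\log Ee^Y>0$. Then $M(z)=e^{-bz}\hat g(z-r)/\hat g(-r)$ has the stated properties.
\end{proof}

\section{Application to Smile Asymptotics}

Assume now that $Ee^X=1$. The call price at log-strike $k$ is
\[
c(k)=E(e^X-e^k)^+=\int_k^\infty e^x\bar F(x)\,dx .
\]
The implied volatility $V=V(k)$ solves $\Phi(-k/V+V/2)-e^k\Phi(-k/V-V/2)=c(k)$, where $\Phi$ is the standard normal distribution function. The function $\psi$ decreases strictly from $\psi(0)=2$ to $\psi(\infty)=0$. We use the following form of the tail-wing formula.

\begin{theorem}[Gulisashvili \cite{Gu1}; formula (9) in \cite{Gu2}]\label{TW}
If $c(k)>0$ for all $k$, then $V(k)^2/k-\psi(-\log c(k)/k)\to0$ as $k\to\infty$.
\end{theorem}

\begin{proposition}\label{equiv}
Let $p^*=r^*-1\in[0,\infty)$. If $X$ is regular, then (\ref{slope}) holds. For $p^*>0$ the converse is true, and $\Delta=\infty$ implies $\liminf V(k)^2/k=0$.
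\end{proposition}

\begin{proof}
We have $c(k)\le e^{-p^*k+o(k)}$, by (\ref{liminf}) if $p^*>0$ and by $c\le1$ if $p^*=0$. Also $c(k)\ge e^k\bar F(k+1)$. So regularity gives $-\log c(k)/k\to p^*$. If $p^*>0$, Lemma \ref{gap} with $t=p^*$ gives
\[
\limsup_{k\to\infty}\frac{-\log c(k)}k\ge p^*+\frac{\min(p^*,1)}{1+r^*}\,\Delta .
\]
Now apply Theorem \ref{TW}.
\end{proof}

Let $q^*=\sup\{q:M(-q)<\infty\}$. Criterion III at $-q^*$ means that $M$ continues to an upper half-disc centred at $-q^*$, with tame points tending to $-q^*$ from the left.

\begin{theorem}\label{main}
(i) If $p^*\in[0,\infty)$ and $M$ satisfies Criterion III at $r^*$, then
\[
V(k)^2/k\to\psi(p^*)\quad\text{as }k\to\infty.
\]
(ii) If $q^*\in[0,\infty)$ and $M$ satisfies Criterion III at $-q^*$, then
\[
V(-k)^2/k\to\psi(q^*)\quad\text{as }k\to\infty.
\]
(iii) Fix $p^*\in(0,\infty)$ and a non-increasing $m:(0,1]\to[1,\infty)$. Continuation to some $D_\rho$ with $|M(x+iy)|=O(m(y))$ implies (\ref{slope}), for all models with this $p^*$, if and only if
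\[
\int_0^1\log^+\log m(y)\,dy<\infty .
\]
If the integral diverges, there is such a model with $\liminf V(k)^2/k=0$, and with $M$ bounded outside any prescribed cusp as in Theorem \ref{sharp}.
\end{theorem}

\begin{proof}
Parts (i) and (iii) follow from Theorems \ref{III} and \ref{sharp} and Proposition \ref{equiv}. For (ii) we use the change of measure in \cite{Lee}. Under $e^X\,dP$ the variable $-X$ has mgf $M(1-s)$, critical exponent $1+q^*$ and implied volatility $V(-k)$. Part (i) applies to it.
\end{proof}

\section{First Examples}

\subsection{Isolated singularities and branch points}

Suppose that $M$ can be continued along every path in a punctured disc about $r^*$. By the monodromy theorem it continues to some $D_\rho$, and across each point of $(r^*,r^*+\rho)$. All these points are tame, so Criterion III holds.

This applies at sight to the Variance Gamma, Normal Inverse Gaussian and double exponential models. It also applies to the Heston model with any correlation, where $M'/M$ is meromorphic. The known slopes \cite{BF2} are thus obtained without expanding $M$.

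The property survives composition with entire functions. For example, a double exponential model with mgf $M_L$, run on a Poisson clock, has $M=\exp(\lambda(M_L-1))$. Here $\log M(r^*-s)$ grows like $e^{C/s}$. Criteria I and II fail, and Criterion III holds.

\subsection{Completely monotone jumps}

Let $X$ be infinitely divisible, with L\'evy density $\int e^{-\lambda x}\sigma(d\lambda)$ on $x>0$. Here $\sigma$ is a positive measure whose support has minimum $r^*>0$. Up to a function holomorphic on $\Re z>0$,
\[
\log M(z)=\int\frac{e^{z-\lambda}}{\lambda-z}\,\sigma(d\lambda).
\]
Hence $\log|M(x+iy)|\le C/y$ on $D_\rho$, and Criterion III holds whether or not $M$ continues across the real axis. For the L\'evy density $e^{-r^*x-\sqrt x}$, all derivatives of $M$ stay bounded as $s\uparrow r^*$, so there is no blow-up at all.

\section{Time changed L\'evy processes}

Let $L$ be a L\'evy process with L\'evy measure $\nu$. Write $\bar\nu(y)=\nu((y,\infty))$ and $K(s)=\log Ee^{sL_1}$. Let $T\ge0$ be an independent clock, and let $p_L$, $p_T$ be the critical exponents of $L_1$, $T$. As in \cite{BF2} we assume $p_T>0$, and we allow $p_T=\infty$. The variable $X=L_T$ has $M(s)=Ee^{K(s)T}$.

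We assume that $r=r^*\in(0,\infty)$. Then $P(T>0)>0$ and $r\le p_L$. Define the quantile
\[
\tau(x)=\inf\{t\ge0:P(T>t)\le e^{-x}\}.
\]
It is non-decreasing, and $P(T>\tau(x))\le e^{-x}\le P(T\ge\tau(x))$. For large $x$ it is positive and $O(x)$.

\begin{theorem}\label{TC}
(i) If $r<p_L$, then $p_T=K(r)<\infty$, and $X$ is regular if and only if $T$ is regular.\newline
(ii) If $r=p_L$, then $X$ is regular if and only if, for every $\eps>0$ and all large $x$, there is a $y$ with
\begin{equation}\label{cond}
\eps^{-1}\log\Big(2+\frac x{\tau(x)}\Big)\le y\le x\qquad\text{and}\qquad\bar\nu(y)\ge e^{-(r+\eps)y}.
\end{equation}
If $Ee^X=1$ and $p^*>0$, these conditions are necessary and sufficient for (\ref{slope}).
\end{theorem}

\begin{proof}
The last sentence follows from Proposition \ref{equiv}. By (\ref{liminf}), regularity needs only a lower bound on the tail.

(i) We have $K(s)\le p_T$ for $0<s<r$ and $K(s)\ge p_T$ for $r<s<p_L$. So $K(r)=p_T$, and $\mu=K'(r)>0$ by convexity.

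Suppose that $T$ is regular. Fix $\eps>0$ and put $t=(1+\eps)x/\mu$. Then $P(t<T\le(1+\eps)t)=e^{-p_Tt+o(t)}$. Under the Esscher measure $\tilde P$ with parameter $r$, the process $L$ has mean rate $\mu$. By the law of large numbers, for large $x$ and all $u\in[t,(1+\eps)t]$,
\[
P(L_u>x)\ge e^{p_Tu-r(1+\eps)^3x}\,\tilde P\big(x<L_u\le(1+\eps)^3x\big)\ge\tfrac12e^{p_Tt-r(1+\eps)^3x}.
\]
Hence $\bar F(x)\ge e^{-r(1+\eps)^3x+o(x)}$, and $X$ is regular.

Suppose instead that $P(T>t)\le e^{-(p_T+\delta)t}$ along a sequence $t\to\infty$, for some $\delta>0$. Put $\gamma=\delta/(4p_T)$, $t'=(1+2\gamma)t$ and $x=\mu(1+\gamma)t$. For an interval $I$ and $0<s<p_L$,
\[
P(X>x,\,T\in I)\le e^{-sx}E[e^{K(s)T};T\in I].
\]
For $I=(t,t']$ and $s=r$ this is at most $e^{-rx-\delta t/2}$. Since $Ee^{pT}<\infty$ for all $p<K(r)$, we have for small $\eta>0$
\begin{align*}
E[e^{K(r+\eta)T};T\le t]&\le e^{(K(r+\eta)-K(r))t+o(t)},\\
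E[e^{K(r-\eta)T};T>t']&\le e^{(K(r-\eta)-K(r))t'+o(t)}.
\end{align*}
So each of $[0,t]$ and $(t',\infty)$ contributes at most $\exp(-rx-(\gamma\mu\eta+O(\eta^2))t+o(t))$. Taking $\eta$ small shows that $X$ is not regular.

(ii) Now $r$ is the critical exponent of $\nu$ restricted to $(1,\infty)$, by \cite[Theorem 25.17]{Sa}. Consequently, for every $\eta>0$,
\begin{equation}\label{nu}
\bar\nu(y)=O(e^{-(r-\eta)y}),\qquad\bar\nu(y)\ge e^{-(r+\eta)y}\text{ for some arbitrarily large }y.
\end{equation}
Let $L^{x}$ denote $L$ with its jumps in $(x,\infty)$ removed. It is independent of those jumps and has all positive exponential moments.

\emph{Sufficiency.} Fix $b>0$ with $P(\inf_{u\le1}L^1_u\ge-b)\ge1/2$. Let $\eps<1/2$, and let $x$ be large depending on $\eps$. Implied constants in this paragraph depend on neither. Put $t=\tau(\eps x)$ and take $y$ from (\ref{cond}) with $\eps x$ in place of $x$. Then $1<\eps^{-1}\log2\le y\le\eps x$. Put
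\[
n=\lceil\tau(2\eps x)\rceil=O(\eps x),\qquad N=\lfloor(x+bn)/y\rfloor+1=O(\eps x).
\]
We have $x+bn<Ny\le x+O(\eps x)$. Therefore $X>x$ on the intersection of three independent events:
\begin{itemize}
\item $t\le T\le n$, of probability at least $e^{-\eps x}-e^{-2\eps x}$;
\item $\inf_{u\le n}L^1_u\ge-bn$, of probability at least $2^{-n}$;
\item each of $N$ equal parts of $[0,t]$ contains a jump larger than $y$, of probability $(1-e^{-t\bar\nu(y)/N})^N$.
\end{itemize}
By (\ref{cond}), $N/t=O(\eps x/t)=O(e^{\eps y})$. So the last probability is at least $e^{-O(N)-(r+2\eps)Ny}$. Altogether $\bar F(x)\ge e^{-rx-O(\eps x)}$, and $X$ is regular.

\emph{Necessity.} Suppose that for some $\eps>0$, along a sequence $x\to\infty$, no $y$ satisfies (\ref{cond}). Put $t=\tau(x)$ and $\ell=\log(2+x/t)=O(\log x)$, so that $\bar\nu(y)<e^{-(r+\eps)y}$ on $[\ell/\eps,x]$. The second part of (\ref{nu}) forces $\ell\to\infty$, that is, $t=o(x)$. Let $\eta=\eps/4$ and $s=r+\eta$. Integrating by parts, and using the first part of (\ref{nu}) on $[1,\ell/\eps]$, we get
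\[
\log Ee^{sL^x_1}\le O(1)+s\int_1^xe^{sy}\bar\nu(y)\,dy=O(e^{2\eta\ell/\eps})=O(e^{\ell/2}).
\]
Moreover $te^{\ell/2}=\sqrt{2t^2+xt}=o(x)$. With $x'=x/(r+1)$, Chebyshev's inequality now gives
\begin{align*}
\bar F(x')&\le P(T>t)+t\bar\nu(x)+\sup_{u\le t}P(L^x_u>x')\\
&\le e^{-(r+1)x'}+te^{-(r+\eps)x}+e^{-(r+\eta)x'+o(x)}.
\end{align*}
So $X$ is not regular.
\end{proof}

\subsection{Regular clocks}

The next result contains \cite[Theorem 11]{BF2}. In part (a) no condition on $L$ is left.

\begin{corollary}
$X$ is regular if either (a) $p_T<\infty$ and $T$ is regular, or (b) $r=p_L$ and $L_1$ is regular.
\end{corollary}

\begin{proof}
(a) Only the case $r=p_L$ needs an argument. Here $\tau(x)\sim x/p_T$, so the lower bound on $y$ in (\ref{cond}) stays bounded, and (\ref{nu}) provides $y$.

(b) Apply Theorem \ref{TC}(ii) to the clock $1$, with $\eps/2$ in place of $\eps$. The resulting $y$ satisfies (\ref{cond}) for $T$, since $\log(2+x/\tau(x))\le2\log(2+x)$ for large $x$.
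\end{proof}

The Gamma-OU and CIR clocks are regular \cite{BF2}. So (\ref{slope}) holds for every risk-neutral model $L_T$ with one of these clocks and $r^*<\infty$.

\subsection{L\'evy models}

For $T=1$ we have $\tau=1$, and the range in (\ref{cond}) is $\eps^{-1}\log(2+x)\le y\le x$. Only exponentially long gaps in the L\'evy measure can therefore destroy the slope.

Such gaps do occur. Let $r>1$, $y_1=2$, $y_{n+1}=e^{y_n}$ and $\nu=\sum e^{-ry_n}\delta_{y_n}$, and choose the drift so that $Ee^{L_1}=1$. Take $\eps=1/2$ and $x=y_{n+1}/2$ with $n$ large. Every $y$ in the range exceeds $y_n$, so $\bar\nu(y)\le2e^{-ry_{n+1}}\le2e^{-2ry}$, and (\ref{cond}) fails. The same computation applies to any constant $T>0$. This model has no limiting right slope at any maturity.

In the other direction, for L\'evy models regular variation can be replaced by crude bounds on the real axis.

\begin{corollary}
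Let $X=L_1$. Suppose that for some $n\ge0$ and $0<\alpha\le\beta<\infty$ we have $s^{-\alpha}\le K^{(n)}(r-s)\le s^{-\beta}$ for all small $s>0$. Then $X$ is regular.
\end{corollary}

\begin{proof}
By the L\'evy--Khintchine formula,
\[
J(s):=\int_{(1,\infty)}y^ne^{(r-s)y}\,\nu(dy)=K^{(n)}(r-s)+O(1)\quad\text{as }s\downarrow0.
\]
Suppose that (\ref{cond}) fails for some $\eps$ along a sequence $x\to\infty$. Put $y_0=\eps^{-1}\log(2+x)$ and $s=x^{-1/2}$. The interval $(1,y_0]$ contributes at most $eJ(1/y_0)=O(y_0^\beta)$ to $J(s)$. The interval $(y_0,x]$ contributes $O(1)$, because $\bar\nu(y)<e^{-(r+\eps)y}$ on $[y_0,x]$. The rest contributes at most $e^{-sx/2}J(s/2)=o(1)$. This contradicts $J(s)\ge x^{\alpha/2}-O(1)$.
\end{proof}

\end{document}
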